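\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{A short construction of the discrete Dixmier operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction and main results}

In this paper we give an elementary proof of Mironov's theorem [1] on
commuting difference operators of rank 2 with polynomial coefficients and
an elliptic spectral curve. The proof rests on one identity for the square
of a tridiagonal operator, and all of it can be checked by hand.

Two commuting ordinary differential operators satisfy a polynomial relation
(Burchnall and Chaundy [2]). This relation defines their {\sl spectral
curve}, and the dimension of the common eigenspace at a generic point of
the curve is their {\sl rank}. Dixmier [3] discovered a pair of rank 2 and
genus 1 with polynomial coefficients. The same notions apply to difference
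operators, that is, to finite sums $\sum u_j(n)T^j$, where
$T\psi(n)=\psi(n+1)$. Krichever and Novikov [4] described difference
operators of rank 2 and genus 1 through the discrete dynamics of the Tyurin
parameters of vector bundles.

Mironov [1] solved the equations of this dynamics under a symmetry
assumption and recovered the operators from power series expansions. He
then specified parameters for which the coefficients are polynomials. This
last step is left in [1] to direct verification, and the second operator is
so long that it is printed for one curve only. Later Mauleshova and Mironov
[5] found polynomial examples of every genus. These have the form
$(T+V_nT^{-1})^2+W_n$ and do not include the operators of [1], in which both
even and odd powers of $T$ occur.

We start from the data of [1]. Let $\Gamma$ be the elliptic curve with
affine part
$$
 w^2=F(z)=z^4+c_2z^2+c_1z+1,
$$
and let $Q=(0,1)$. Put
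$$
 \lambda=\frac{1+p_1z+w}{2z^2},\qquad \mu=\frac{\lambda+p_0}{z},\qquad
 p_1=\frac{c_1}{2},\qquad p_0=\frac{c_2}{4}-\frac{c_1^2}{16}.
$$
Near $z=0$ we have $w=\pm(1+p_1z+2p_0z^2+\dots)$, and $w/z^2$ is bounded at
infinity. So $\lambda$ and $\mu$ have poles only at $Q$, of orders 2 and 3.
Therefore they generate the ring ${\cal R}$ of meromorphic functions on
$\Gamma$ that are regular outside $Q$.

Take sequences $a_n,\gamma_n$ with $\gamma_n\ne0$ and
$\gamma_n\ne\gamma_{n+1}$. For a point $P=(z,w)\in\Gamma$ with $z$
different from $0$ and from all $\gamma_n$, consider the recurrence
\begin{equation}\label{rec}
 \psi(n+1)=\chi_1(n,P)\psi(n-1)+\chi_2(n,P)\psi(n),
\end{equation}
where
\begin{gather*}
 \chi_1=\frac{c(n)}{z-\gamma_n}+\frac{c(n)}{\gamma_n-\gamma_{n+1}},\qquad
 \chi_2=\frac1{2z}+\frac{a_n}{2(z-\gamma_n)}
 +\frac{w\gamma_n}{2z(\gamma_n-z)}+d(n),\\
 c(n)=\frac{\gamma_{n-1}(a_n^2-F(\gamma_n))}{4\gamma_n(\gamma_n-\gamma_{n-1})},
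 \qquad
 d(n)=\frac{(a_{n+1}-1)\gamma_n+(a_n+1)\gamma_{n+1}}
 {2(\gamma_n-\gamma_{n+1})\gamma_{n+1}}.
\end{gather*}
For us these formulae are only definitions: we assume no property of
(\ref{rec}). By a {\sl solution} we mean a sequence
$\psi(m-1),\psi(m),\psi(m+1),\dots$ obtained from two initial values by
(\ref{rec}), for some $m$ and $P$. An equality involving a solution is
asserted for all $n$ at which it makes sense.

Set $g_n=1/\gamma_n$ and
$$
 b_n=\frac{g_n^4\,(a_n^2-F(\gamma_n))}{4(g_n-g_{n-1})(g_n-g_{n+1})},\qquad
 v_n=\frac{p_1+(a_n+1)g_n}{2}-d(n),
$$
and introduce three tridiagonal operators
\begin{gather*}
 A=-g_nT+d(n)g_n+b_ng_{n+1}T^{-1},\\
 B=T+v_n-b_nT^{-1},\qquad C=B-p_1-g_n-g_{n+1}.
\end{gather*}

\begin{theorem}
The operators
$$
 L=CB-p_0,\qquad M=C(L-A)
$$
satisfy
\begin{equation}\label{eig}
 L\psi=\lambda\psi,\qquad M\psi=\mu\psi
\end{equation}
for every solution $\psi$, and
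\begin{equation}\label{comm}
 LM=ML,\qquad M^2+p_1LM=(L+p_0)\left(L^2-\tfrac14\right).
\end{equation}
For each $\varphi\in{\cal R}$ there is exactly one difference operator
$D_\varphi$ such that $D_\varphi\psi=\varphi(P)\psi$ for all solutions. It
is a polynomial in $L$ and $M$.
\end{theorem}

From this we obtain the main theorem of [1]. In it $\gamma_0=0$, so the
substitution is understood in the sense of rational functions of $n$.

\begin{theorem}[Mironov]
For $a_n=n+1$, $\gamma_n=n$ all the operators $D_\varphi$,
$\varphi\in{\cal R}$, have coefficients polynomial in $n$. The equalities
(\ref{eig}) and (\ref{comm}) remain true, and $L,M$ is a pair of rank 2 on
${\mathbb Z}$ with spectral curve $\Gamma$. Moreover,
$L=L_2+\frac{10-c_1}{4}$, where
\begin{align*}
 L_2={}&T^2+2(n+2)T
 -\left(\frac{n^4}{2}+n^3-\frac{1-c_2}{2}\,n^2-\frac{8-c_1-c_2}{2}\,n\right)\\
 &-\frac12(n^2+n-1)q(n)T^{-1}+\frac1{16}(n+1)(n-2)q(n)q(n-1)T^{-2}
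\end{align*}
and $q(n)=n^3+(c_2-1)n+c_1-2$.
\end{theorem}

For example, on the curve $w^2=z^4+z^2+1$ the product $C(L-A)$ begins with
$$
 T^3+\left(3n+\frac{15}{2}\right)T^2-\frac34(n^4+4n^3+5n^2-8n-14)T+\dots,
$$
in agreement with the operator $L_3$ printed in [1].

The proof shares several ideas with earlier work. The coefficient of $T^0$
in our identity (\ref{key}) is an analogue of equation (8) of [5].
Factorizations into two tridiagonal operators appear in [5] and [6] for
operators of the form $(T+V_nT^{-1})^2+W_n$. It is standard to deduce
commutativity from a family of common eigenfunctions (see [4]), and to
determine the coefficients of a commuting operator from the top down. The
simplification comes from the operator identity (\ref{key}) and the formula
$M=C(L-A)$. With them we need neither vector bundles nor series for the
coefficients, and $M$ never has to be expanded.

Section 2 rewrites (\ref{rec}) as an eigenvalue problem for a pencil of
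operators. Section 3 contains the proofs of both theorems.

\section{The recurrence as a pencil of tridiagonal operators}

We pass to the coordinate $t=1/z$ and put $r=t^2+p_1t$, so that
$2\lambda=r+t^2w$. Then $f(t,\lambda)=0$ on $\Gamma$, where
\begin{equation}\label{f}
 f(t,y)=\left(y-\frac r2\right)^2-\frac{t^4F(1/t)}{4}
 =y^2-ry-p_0t^2-\frac14 .
\end{equation}
Multiplying the equation $f(t,\lambda)=0$ by $\lambda+p_0$, we get the
Weierstrass equation of $\Gamma$:
\begin{equation}\label{cubic}
 \mu^2+p_1\lambda\mu=(\lambda+p_0)\left(\lambda^2-\tfrac14\right).
\end{equation}

Write $x_n=t-g_n$. Since $z-\gamma_n=-\gamma_nzx_n$, the definitions of
$\chi_1,\chi_2$ become
$$
 \chi_1=\frac{b_nx_{n+1}}{x_n},\qquad \chi_2=\frac{\lambda-\ell_n}{x_n},
 \qquad\mbox{where}\quad
 \ell_n=\frac{p_1+(a_n+1)g_n}{2}\,t-d(n)x_n .
$$
Hence (\ref{rec}), multiplied by $x_n$, is the equation
$H\psi=\lambda\psi$ with
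$$
 H=x_nT+\ell_n-b_nx_{n+1}T^{-1}=A+tB .
$$
The definition of $d$ can be written as
$$
 d(n-1)(g_n-g_{n-1})=\frac{g_n}{2}\bigl((a_n-1)g_n+(a_{n-1}+1)g_{n-1}\bigr).
$$
Substituting $t=g_n$ in $\ell_n$ and $\ell_{n-1}$, we therefore find
\begin{equation}\label{ell}
 \ell_n=\frac{r+a_ng_n^2}{2},\qquad \ell_{n-1}=\frac{r-a_ng_n^2}{2}
 \qquad\mbox{at } t=g_n .
\end{equation}
By (\ref{f}), both values give $f=\frac14g_n^4(a_n^2-F(\gamma_n))$. So, by
the definition of $b_n$,
\begin{equation}\label{rel}
 \ell_{n-1}+\ell_n=r,\qquad f(t,\ell_{n-1})=f(t,\ell_n)=b_nx_{n-1}x_{n+1}
 \qquad\mbox{at } t=g_n .
\end{equation}

\section{Proof of theorems 1 and 2}

We begin with Theorem 1. Substitute the operator $H$ for $y$ in
$f(t,y)$. We claim that, identically in $t$,
\begin{equation}\label{key}
 f(t,H)=x_nx_{n+1}\,(L-H).
\end{equation}
Indeed, squaring $H$ gives
\begin{align*}
 f(t,H)={}&x_nx_{n+1}T^2+x_n(\ell_n+\ell_{n+1}-r)T\\
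 &+\bigl(f(t,\ell_n)-b_nx_{n-1}x_{n+1}-b_{n+1}x_nx_{n+2}\bigr)\\
 &-b_nx_{n+1}(\ell_{n-1}+\ell_n-r)T^{-1}+b_nb_{n-1}x_nx_{n+1}T^{-2}.
\end{align*}
By (\ref{rel}), all five coefficients vanish at $t=g_n$, where $x_n=0$, and
at $t=g_{n+1}$, where $x_{n+1}=0$. So they are divisible by
$x_nx_{n+1}=t^2-(g_n+g_{n+1})t+g_ng_{n+1}$. The quotient is determined by
the two highest terms of
$$
 f(t,A+tB)=-t^3B+t^2(B^2-p_1B-A-p_0)+\dots,
$$
and it equals
$$
 -tB+(B-p_1-g_n-g_{n+1})B-A-p_0=L-H .
$$
This proves (\ref{key}).

Let $\psi$ be a solution. Then $f(t,H)\psi=f(t,\lambda)\psi=0$, and
(\ref{key}) gives $L\psi=H\psi=\lambda\psi$. In particular
$(L-A)\psi=tB\psi$, whence
$$
 M\psi=tCB\psi=t(\lambda+p_0)\psi=\mu\psi .
$$
This is (\ref{eig}).

Next, an operator $D=\sum e_j(n)T^j$ that annihilates all solutions is
zero. To see this, fix $n$, choose $m$ far to the left of $n$, and take the
solutions with $\psi(m-1)=0$, $\psi(m)=1$. At $Q$ the function $\chi_1$ is
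regular and $\chi_2$ has a simple pole. By induction, $\psi(m+k)$, as a
function of $P$, has a pole of order exactly $k$ at $Q$. These functions
are thus linearly independent, and all $e_j(n)$ vanish.

Together with (\ref{eig}) and (\ref{cubic}) this gives (\ref{comm}) and the
uniqueness of $D_\varphi$. To obtain $D_\varphi$, write $\varphi$ as a
polynomial in $\lambda,\mu$ and substitute $L,M$. The proof of Theorem 1 is
complete.

\medskip

We turn to Theorem 2. Now $F(\gamma_n)-a_n^2=nq(n)$, so
$$
 c(n)=-\frac{(n-1)q(n)}{4},\qquad d(n)=-n-1,\qquad
 b_n=\frac{(n^2-1)q(n)}{4n}.
$$
The middle coefficients of $B$ and $C$ are, respectively,
$$
 v_n=n+\frac32+\frac{c_1}{4}+\frac1n,\qquad
 v'_n=n+\frac32-\frac{c_1}{4}-\frac1{n+1}.
$$
Hence $L=CB-p_0=T^2+u_1T+u_0+u_{-1}T^{-1}+u_{-2}T^{-2}$, where
\begin{align*}
 u_1&=v_{n+1}+v'_n=2(n+2),\\
 u_0&=v_nv'_n-b_n-b_{n+1}-p_0,\\
 u_{-1}&=-b_n(v_{n-1}+v'_n)=-b_n\,\frac{2n(n^2+n-1)}{n^2-1}
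 =-\frac12(n^2+n-1)q(n),\\
 u_{-2}&=b_nb_{n-1}=\frac1{16}(n+1)(n-2)q(n)q(n-1).
\end{align*}
The poles in $u_0$ cancel, because
\begin{gather*}
 v_nv'_n=\left(n+\frac32\right)^2-\frac{c_1^2}{16}
 +\frac{2-c_1}{4}\left(\frac1n+\frac1{n+1}\right),\\
 b_n=\frac{n^4+(c_2-2)n^2+(c_1-2)n+1-c_2}{4}+\frac{2-c_1}{4n}.
\end{gather*}
What is left is
$$
 u_0=-\frac{n^4}{2}-n^3+\frac{1-c_2}{2}\,n^2+\frac{8-c_1-c_2}{2}\,n
 +\frac{10-c_1}{4},
$$
so $L$ has the stated form.

For $0<\varepsilon<1$, Theorem 1 applies to $a_n=n+\varepsilon+1$,
$\gamma_n=n+\varepsilon$. This choice just replaces $n$ by $n+\varepsilon$
in all coefficients. Therefore (\ref{comm}) holds as an identity between
operators with coefficients rational in $n$.

Commutativity now forces $M=\sum m_j(n)T^j$ to have polynomial
coefficients. Otherwise, take the largest $j$ for which $m_j$ has a pole.
The coefficient of $T^{j+2}$ in $LM-ML=0$ is $m_j(n+2)-m_j(n)$ plus
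products of shifts of the polynomials $u_i$ and $m_k$, $k>j$. So
$m_j(n+2)-m_j(n)$ is a polynomial. But this difference is singular at a
pole of $m_j$ with the largest real part, a contradiction. Hence $M$, and
with it every $D_\varphi$, has polynomial coefficients. Since $c(n)$ and
$d(n)$ are polynomials too, for $z\notin{\mathbb Z}$ we can let
$\varepsilon\to0$ in (\ref{eig}), keeping the initial values of $\psi$
fixed.

It remains to find the rank. Let $z\notin{\mathbb Z}$. The coefficients
$u_{-2}(n)$ and
$$
 \chi_1(n,P)=\frac{(n-1)q(n)(z-n-1)}{4(z-n)}
$$
are nonzero for $n\ll0$. So for both equations $L\psi=\lambda\psi$ and
(\ref{rec}), initial values placed far to the left extend uniquely to all
of ${\mathbb Z}$. The resulting spaces have dimensions 4 and 2. A generic
value of $\lambda$ is taken at two points of $\Gamma$, with different
values of $\mu$. By (\ref{eig}), the common eigenspaces at these points
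have dimension at least 2. They meet only in zero and lie in the
four-dimensional kernel of $L-\lambda$, so both have dimension exactly 2.
Thus the rank is 2, and the spectral curve is (\ref{cubic}), that is,
$\Gamma$. The proof of Theorem 2 is complete.

\medskip

{\bf Remark.} Although Theorem 2 does not need it, (\ref{key}) also shows
that the formulae for $\chi_1,\chi_2$ are forced, as stated in
[1, Theorem 1]. Let $\chi_1,\chi_2$ have simple poles over
$z=\gamma_n\ne0$ and no other poles outside $Q$. Suppose that $\chi_1$
depends only on $z$ and is finite and nonzero at $Q$, and that
$\chi_2=1/z+O(1)$ at $Q$. By the Riemann--Roch theorem,
$\chi_1=b_ny_n/x_n$ and $\chi_2=(\lambda-\ell_n)/x_n$ for some $b_n\ne0$,
some $y_n=t-h_n\ne x_n$ and some $\ell_n$ linear in $t$. Put
$H=x_nT+\ell_n-b_ny_nT^{-1}$, and assume that an operator
$L=T^2+\dots+u_{-2}T^{-2}$ satisfies $L\psi=\lambda\psi$ for all solutions.
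For generic $t$ the kernel of $f(t,H)$ is spanned by solutions at the
points $(z,\pm w)$, and its elements take arbitrary values at four
consecutive integers. The difference of the two sides of (\ref{key})
annihilates this kernel and contains only $T,\dots,T^{-2}$, so it is zero.
The coefficient of $T^{-2}$ gives $y_ny_{n-1}=x_nx_{n+1}$, hence
$y_n=x_{n+1}$. The coefficients of $T$ and $T^0$ then give (\ref{rel}).
Defining $a_n$ by (\ref{ell}), we recover $b_n$ and $\ell_n$ as above.

\vskip7mm {\bf References}

\vskip3mm

[1] Mironov, A.E. Discrete analogues of Dixmier operators // Sbornik
Mathematics. 2007. V. 198. N. 10. P. 1433--1442; arXiv:math-ph/0610064.

[2] Burchnall, J.L.; Chaundy, T.W. Commutative ordinary differential
operators // Proc. London Math. Soc. Ser. 2. 1923. V. 21. P. 420--440.

[3] Dixmier, J. Sur les alg\`ebres de Weyl // Bull. Soc. Math. France.
1968. V. 96. P. 209--242.

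[4] Krichever, I.M.; Novikov, S.P. Two-dimensionalized Toda lattice,
commuting difference operators, and holomorphic bundles // Russian Math.
Surveys. 2003. V. 58. N. 3. P. 473--510; arXiv:math-ph/0308019.

[5] Mauleshova, G.S.; Mironov, A.E. Difference Krichever--Novikov operators
// arXiv:1408.0113 (we use the equation numbers of this version). See also
Difference Krichever--Novikov operators of rank 2 // Proc. Steklov Inst.
Math. 2019. V. 305. P. 195--208.

[6] Mauleshova, G.S.; Mironov, A.E. On rank two algebro-geometric solutions
of an integrable chain // arXiv:1712.02017.

\end{document}
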